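# Three-dimensional defect TQFTs that distinguish Heegaard splittings

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $g\geq 2$ we construct a 3d defect TQFT, with values in finite-dimensional complex vector spaces, that distinguishes two genus $g$ Heegaard splittings of the same closed 3-manifold. It also distinguishes two surfaces in $S^3$ that become isotopic after adding trivial handles. We show that no semisimple defect TQFT can do either. The examples follow from a realisation theorem: on rational homology spheres, every homeomorphism invariant of the finite gauge field on a defect surface of genus $g$ is the weight of some defect TQFT. The construction couples Dijkgraaf-Witten theory to a 2d theory with nilpotent coefficients. It then turns these coefficients into local operators of a complex theory built from Reidemeister torsion.

## 1 Introduction

**Context**

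A 3d defect TQFT is a symmetric monoidal functor $\mathcal Z:\mathrm{Cob}_3^{\mathrm{def}}\to\mathrm{Vect}_{\mathbb C}$ from a category of labelled stratified cobordisms to finite-dimensional vector spaces. Surface defects were constructed for Reshetikhin-Turaev theory by Carqueville, Runkel and Schaumann [CRS] and for Turaev-Viro theory by Meusburger [M]. For Dijkgraaf-Witten theory they were constructed by Fuchs, Schweigert and Valentino [FSV] and by Faria Martins and Meusburger [FM]. We use the cobordism category of [FM].

These theories yield invariants of embedded surfaces. For instance, they separate certain tori in the 3-torus [CRS] and are sensitive to knot complements [M]. The gauge theoretical description in [FM] was developed to make such topological applications accessible.

**Motivation**

A basic test for an invariant of embedded surfaces is whether it distinguishes Heegaard surfaces. Their complementary regions are handlebodies and carry no information. By the Reidemeister-Singer theorem, any two Heegaard surfaces of a 3-manifold become isotopic after *stabilisation*, the addition of trivial handles. Invariants that separate them are scarce, as Birman, Johnson and Putman explain in [BJP, §1.2]. To our knowledge, no defect TQFT was known to distinguish two of the same genus.

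**Main results**

We show that semisimple theories fail this test, but that the axioms of a defect TQFT do not force this failure.

**Theorem A** (Theorems 3.2 and 7.4). *For every $g\geq2$ there is a defect TQFT $\mathcal Z:\mathrm{Cob}_3^{\mathrm{def}}\to\mathrm{Vect}_{\mathbb C}$ that distinguishes*

1. *two Heegaard surfaces of genus $g$ in a closed oriented 3-manifold, and*
2. *two surfaces in $S^3$, each with components of genus $1$ and $g$, that become isotopic after stabilisation.*

*No semisimple defect TQFT distinguishes either pair.*

This is an application of a general statement. Fix a label $D=(G_1,G_2,N)$ for a plane, that is, a 2-stratum. Here $G_1,G_2$ are finite groups and $N$ is a transitive $G_1\times G_2^{op}$-set with stabiliser $K$. A gauge configuration restricts to a principal $K$-bundle on each plane labelled $D$.

**Theorem B** (Theorem 6.1). *Let $g\geq2$, and let $f$ be any complex function on oriented homeomorphism classes of closed genus $g$ surfaces with a principal $K$-bundle. There is a defect TQFT such that*
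$$\mathcal Z(X)=|H_1(X;\mathbb Z)|^2\sum_{[A]}\frac{f(\Sigma,A|_\Sigma)}{|\mathrm{Aut}(A)|}\tag{1}$$
*whenever $X$ is closed and connected, has only regions and planes, and has exactly one plane $\Sigma$ labelled $D$, which is of genus $g$. The sum runs over isomorphism classes of gauge configurations on $X$, and the order of an infinite group is read as $0$.*

For $f=1$ the sum in (1) is the invariant of [FM]. A 2-cocycle on the defect as in [FSV] gives a weight that depends only on the bordism class of $A|_\Sigma$. By a theorem of Livingston [Li], bordism of connected $K$-bundles is the same as homeomorphism after stabilisation. Theorem B replaces the bordism class by the homeomorphism class itself. This is all the information that a separating surface defect between two Dijkgraaf-Witten theories can carry (Remark 6.2).

We do not claim that defect TQFTs distinguish all Heegaard splittings.

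**Construction of the defect TQFT**

In the first step we realise $f$ by a 2d equivariant TQFT in the sense of Turaev [T1], with coefficients in a finite-dimensional local algebra $R$. Its existence follows from the invertibility of a Gram matrix of pairings, an argument borrowed from Weingarten calculus [CS]. Placing this theory on the defect planes gives a 3d defect TQFT over $R$.

In the second step we remove the coefficients. We use a doubled form of the torsion TQFT of Frohman and Nicas [FN], in the spirit of Donaldson's description [D]. We add zero modes that contain $R$ and sum over double covers, which removes all odd states. The model for this step is Rozansky-Witten theory [RW] with target a complex torus modulo $\pm1$. The result has nilpotent local operators, a possibility discussed by Sawin [S].

The statement on semisimple theories is an analogue of theorems on smooth 4-manifolds by Freedman et al. [FK+] and by Reutter [Re]. Our examples use a twisted form of Birman's determinant invariant [B, BJP], which is related to the invariants of Lustig and Moriah [LM]. They also use a determinant constraint on mapping classes due to Looijenga [Lo].

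**Structure of the article**

Section 2 fixes conventions, and Section 3 treats semisimple theories. Sections 4 and 5 contain the two steps of the construction, which are combined in Section 6. Section 7 contains the examples. The appendix proves the determinant constraint.

## 2 TQFTs over local algebras

### 2.1 Gluing axioms

All manifolds are compact, oriented and PL. They may carry labelled stratifications or bundles, which isomorphisms must respect. A **local algebra** is a finite-dimensional commutative local $\mathbb C$-algebra. We use Atiyah's formulation of a TQFT [A], with all boundary components treated as incoming.

**Definition 2.1.** An $n$-dimensional **TQFT over a local algebra $R$** assigns

- to each closed connected $(n-1)$-manifold $F$ a free $R$-module $Z(F)$ of finite rank, functorially in isomorphisms;
- to each connected $n$-manifold $X$ an $R$-linear form $Z_X$ on $\bigotimes_{F\subset\partial X}Z(F)$, invariant under isomorphisms.

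Disjoint unions are assigned tensor products. We require:

**(T1)** The form of $F\times[0,1]$ is a perfect pairing of $Z(F)$ with $Z(\bar F)$. Its inverse is the **copairing** $q_F$.

**(T2)** If $X'$ is obtained from $X$ by gluing two boundary components $F$ and $\bar F$, then $Z_{X'}=Z_X(-\otimes q_F)$.

Such data define a symmetric monoidal functor on the cobordism category. The same definition applies to super vector spaces and even forms.

A TQFT on stratified manifolds without strata of codimension $\geq2$ extends to $\mathrm{Cob}_3^{\mathrm{def}}$. One assigns zero to every connected surface or 3-manifold that contains such a stratum. This respects (T2), because gluing neither creates nor removes these strata. It therefore suffices to construct theories on manifolds with only regions and planes.

### 2.2 Summing over gauge fields

In [FM], regions are labelled by finite groups and planes by finite sets with commuting actions of the two adjacent groups. By [FM, Section 5.3], a **gauge configuration** amounts to a principal bundle on each region and, along each plane, a flat section of the associated bundle with fibre the set of that plane.

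In the next lemma, a *field* is either a gauge configuration or a flat real line bundle with structure group $\{\pm1\}$. The lemma is the usual finite path integral [FQ, SW], compare [FM, Section 2.3].

**Lemma 2.2.** *Let $z$ be a TQFT on manifolds equipped with a field. Then a TQFT on manifolds without a field is given by*
$$Z(F)=\bigoplus_{[B]}z(F,B)^{\mathrm{Aut}(B)},\qquad Z_X=\sum_{[A]}\frac{z_{X,A}}{|\mathrm{Aut}(A)|}.$$

*Proof.* Regard elements of $Z(F)$ as families $u_B\in z(F,B)$ that are natural in the field $B$. The cylinder gives the perfect pairing $\sum_{[B]}|\mathrm{Aut}(B)|^{-1}(u_B,u'_B)$. The component of its inverse at $(B,B')$ is the sum, over all isomorphisms $\gamma:B\to B'$, of the copairings of $z$ for gluing by $\gamma$.

A field on $X'$ is a field $A$ on $X$ together with an isomorphism $\gamma$ between its restrictions to the two glued components. Inserting the copairing into $Z_X$ gives $\sum_{[A]}|\mathrm{Aut}(A)|^{-1}\sum_\gamma z_{X',(A,\gamma)}$. By the orbit-stabiliser theorem this is $Z_{X'}$. ∎

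## 3 Semisimple defect TQFTs and stabilisation

Let $\mathcal Z$ be a defect TQFT and $D$ a label for planes. Let $B_1$ be a ball with one horizontal disc labelled $D$. Let $B_2$ be a ball with two such discs, whose normals point towards each other.

The spaces $\mathcal C_j=\mathcal Z(\partial B_j)$ are commutative algebras. Their products are given by $B_j$ with two smaller copies of $B_j$ removed. An element of $\mathcal C_1$ can be **inserted** on a plane labelled $D$ by cutting out a copy of $B_1$. Since planes are connected, the position of the insertion is irrelevant, and insertions on the same plane multiply.

**Definition 3.1.** A defect TQFT is **semisimple** if $\mathcal C_2$ is a semisimple algebra for every label $D$.

The theory of [FM] is semisimple: for $D=(G_1,G_2,N)$, its algebra $\mathcal C_2$ consists of the gauge invariant functions on $N\times N$ with the pointwise product.

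**Theorem 3.2.** *Let $\mathcal Z$ be a semisimple defect TQFT. Let $X,X'$ be closed labelled stratified 3-manifolds with a bijection between their planes. Suppose that, after adding equal numbers of trivial handles to corresponding planes, this bijection is induced by an isomorphism. Then $\mathcal Z(X)=\mathcal Z(X')$.*

*In particular, $\mathcal Z$ takes the same value on equally labelled Heegaard surfaces of the same genus in a 3-manifold.*

*Proof.* Adding a trivial handle is the insertion of an element $h\in\mathcal C_1$. We show that $h$ is invertible.

Join the two discs of $B_2$ by a vertical tube. For $a\in\mathcal C_1$ let $Y(a)\in\mathcal C_2$ be the vector of this ball with $a$ inserted on its plane. Capping off the lower boundary circle by a disc turns the plane into a standard disc. This defines a linear map $\mathcal C_2\to\mathcal C_1$ that sends $Y(a)$ to $a$. Hence $Y$ is injective.

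The product $Y(a)Y(b)$ is given by two discs joined by two tubes. Sliding the lower end of one tube up along the other turns it into a trivial handle. Therefore $Y(a)Y(b)=Y(abh)$.

If $ah=0$, then $Y(a)^2=0$. Semisimplicity gives $Y(a)=0$, and so $a=0$. As $\mathcal C_1$ is finite-dimensional, $h$ is invertible.

It follows that $\mathcal Z(X)$ is the value of the stabilised manifold with $h^{-k}$ inserted on each plane that received $k$ handles. The same holds for $X'$. The last claim follows from the Reidemeister-Singer theorem. ∎

## 4 Two-dimensional theories with prescribed partition function

Fix a finite group $K$, a genus $g\geq2$ and a function $f$ as in Theorem B. Put $d=2g-2$. In this section all circles and surfaces carry principal $K$-bundles. A surface is **stable** if each of its components has negative Euler characteristic. There are finitely many isomorphism classes of stable surfaces with a given Euler characteristic.

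### 4.1 State spaces and compatible linear forms

For a circle $c$ with holonomy $a$, the isotopy classes of automorphisms form the finite group $\Gamma_c=C_K(a)/\langle a\rangle$.

A **gluing** $e$ of a surface $S$ is an isotopy class of orientation reversing isomorphisms between two distinct boundary circles. We write $S_e$ for the glued surface. A **closure** of $S$ is a set of gluings that uses every boundary circle exactly once. Each surface has finitely many closures.

Let $\Omega=\coprod_{L\leq K}K/L$ and let $r\geq2$. Denote by $E(c)$ the vector space whose basis consists of the flat sections over $c$ of the associated bundle with fibre $\Omega\times\{1,\dots,r\}$. We pair $E(c)$ with $E(\bar c)$ by declaring this basis orthonormal.

The group $\Gamma_c$ acts on $E(c)$ with character $r\theta_c$, where $\theta_c$ is the permutation character of the fixed point set $\Omega^a$. This set contains the free orbit $C_K(a)/\langle a\rangle$. Hence **$\theta_c$ contains every irreducible character of $\Gamma_c$**.

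Fix two $K$-fixed points of $\Omega\times\{1,\dots,r\}$. In their span choose vectors $\mathbf 1,\mathbf x$ with
$$(\mathbf 1,\mathbf 1)=(\mathbf x,\mathbf x)=0,\qquad(\mathbf 1,\mathbf x)=1.$$
If the bundle on $c$ is trivial, we regard them as vectors in $E(c)$ and let $U(c)$ be their orthogonal complement. Otherwise we set $U(c)=E(c)$.

Write $U(\partial S)$ for the tensor product over all boundary circles. A gluing $e$ defines a copairing $q_e$ of the spaces $U$. A closure $\mu$ defines a vector $q_\mu\in U(\partial S)$ and a linear form $p_\mu$ on $U(\partial S)$, namely the products of its copairings and of its pairings.

**Lemma 4.1.** *For large $r$ there are linear forms $\varphi_S$ on $U(\partial S)$, one for each stable $S$ with $\chi(S)=-d$, such that:*

1. *they are invariant under isomorphisms;*
2. *$\varphi_{S_e}=\varphi_S(-\otimes q_e)$ for every gluing $e$;*
3. *$\varphi_S=f(S)$ if $S$ is closed and connected.*

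*Proof.* Extend $f$ by zero to disconnected closed surfaces. Suppose that $S$ has $2m$ boundary circles, and consider the matrix $\big(p_\mu(q_\nu)\big)$ indexed by its closures.

The gluings in $\mu$ and $\nu$ arrange the boundary circles into cycles. The number $p_\mu(q_\nu)$ is a product with one factor for each cycle. This factor is the trace on $U(c)$ of some $\gamma\in\Gamma_c$, so it equals $r\theta_c(\gamma)$ or $r\theta_c(\gamma)-2$. There are $m$ cycles if $\mu$ and $\nu$ match the same pairs of circles, and fewer otherwise.

Hence $r^{-m}\big(p_\mu(q_\nu)\big)$ converges, as $r\to\infty$, to a block diagonal matrix. Each block is a tensor product of matrices $\big(\theta_c(\gamma^{-1}\gamma')\big)_{\gamma,\gamma'\in\Gamma_c}$. These describe convolution with $\theta_c$ and are invertible, because $\theta_c$ contains every irreducible character. Choose $r$ so large that $\big(p_\mu(q_\nu)\big)$ is invertible for each of the finitely many $S$.

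Define $\varphi_S$ as the unique linear combination of the forms $p_\mu$ with
$$\varphi_S(q_\nu)=f(S_\nu)\quad\text{for all closures }\nu.$$
If $S$ has no closure, this means $\varphi_S=0$. Claims 1 and 3 are immediate.

For claim 2, observe that $p_\mu(-\otimes q_e)$ is a multiple of $p_{\mu'}$ for a closure $\mu'$ of $S_e$. Indeed, if $\mu$ matches the two circles of $e$ with each other, contraction gives a trace. Otherwise it composes $e$ with two gluings of $\mu$ into a single gluing.

Thus $\varphi_S(-\otimes q_e)$ is a linear combination of the forms $p_{\mu'}$. Its value on $q_{\nu'}$ is $f((S_e)_{\nu'})$ for every closure $\nu'$ of $S_e$. By uniqueness it equals $\varphi_{S_e}$. ∎

### 4.2 The two-dimensional TQFT

**Proposition 4.2.** *There are a local algebra $R$, a linear form $\varphi:R\to\mathbb C$ and a 2d TQFT $\mathcal T$ over $R$ on surfaces with $K$-bundles with the following property. For every closed connected $S$ of genus $g$, the element $\mathcal T_S$ lies in the maximal ideal of $R$, and $\varphi(\mathcal T_S)=f(S)$.*

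*Proof.* 1. *The algebra.* For $0\leq j\leq d$ let $R_j$ be spanned by symbols $[S,u]$, where $S$ is stable with $\chi(S)=-j$ and $u\in U(\partial S)$. We impose linearity in $u$, invariance under isomorphisms and the relations
$$[S_e,u]=[S,u\otimes q_e].\tag{2}$$
Each $R_j$ is finite-dimensional, and $R_0=\mathbb C$ is spanned by the empty surface. Disjoint union makes $R=\bigoplus_jR_j$ a local algebra, where symbols of degree $>d$ are read as zero. By Lemma 4.1, the formula $\varphi[S,u]=\varphi_S(u)$ defines a linear form on $R_d$. We extend it by zero.

2\. *The forms.* Put $\mathcal T(c)=R\otimes E(c)$. Let $S$ be connected, with inputs that are each equal to $\mathbf 1$, equal to $\mathbf x$ or contained in $U(c)$. The first two occur only on circles with trivial bundle. Let $S^\circ$ be obtained by capping off all circles with input $\mathbf 1$ by discs.

If some input is $\mathbf x$, we assign the value $1$ if $S^\circ$ is a disc and $0$ otherwise. If no input is $\mathbf x$, the remaining inputs form a vector $u\in U(\partial S^\circ)$, and we assign

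- $[S^\circ,u]$ if $S^\circ$ is stable;
- the pairing of the two inputs along $S^\circ$ if it is an annulus;
- the number of flat sections with fibre $\Omega\times\{1,\dots,r\}$ if it is a torus;
- $0$ if it is a disc or a sphere.

The cylinder gives the original pairing on $E(c)$, so (T1) holds. The copairing is $q_e+\mathbf 1\otimes\mathbf x+\mathbf x\otimes\mathbf 1$ for a trivial bundle, and $q_e$ otherwise.

3\. *Gluing.* Let $S'$ be connected and cut it along a circle $c$. After capping, we may assume that $S'$ has no input $\mathbf 1$. There are three cases.

If $c$ bounds a disc, this disc has value $1$ on $\mathbf x$ and vanishes on $\mathbf 1$ and on $U(c)$. Contraction therefore inserts $\mathbf 1$ into the other piece, which restores $S'$.

If $S'$ is a torus and $c$ is non-separating, contraction gives the trace of the monodromy on $E(c)$. This is the number of flat sections over $S'$.

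In the remaining case no piece of the cut surface is a disc, and neither is $S'$. If $c$ is non-separating, the cut surface is stable, so capping one circle does not turn it into a disc. Hence the terms $\mathbf 1\otimes\mathbf x$ and $\mathbf x\otimes\mathbf 1$ contribute nothing. If $S'$ has an input $\mathbf x$, both sides of (T2) vanish. Otherwise every piece is stable or an annulus. If a piece is an annulus, (T2) holds because $q_e$ is inverse to the pairing. If all pieces are stable, (T2) is relation (2).

Finally, a closed connected $S$ of genus $g$ has $\mathcal T_S=[S,1]\in R_d$, and $\varphi[S,1]=f(S)$. ∎

## 5 From local algebras to complex vector spaces

In this section $L$ denotes a flat real line bundle with structure group $\{\pm1\}$, and all cohomology has coefficients in $L$. A connected manifold is **plain** if $L$ is trivial on it and **twisted** otherwise.

### 5.1 Berezin integrals and Reidemeister torsion

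For a finite-dimensional real vector space $H$ let $\mathcal O(H)=\bigwedge(H^*\otimes_{\mathbb R}\mathbb C^2)$. A basis $h_1,\dots,h_m$ gives odd generators $\xi_j,\eta_j$, the two copies of the dual basis. For $v=c\,h_1\wedge\dots\wedge h_m\neq0$ put
$$\delta_v=c^{-2}\prod_j\xi_j\eta_j,$$
and let $\int_vu$ be the coefficient of $\delta_v$ in $u\in\mathcal O(H)$. Both are even and depend only on $\pm v$, and $\int_{cv}=c^2\int_v$.

Let $\partial:H\to H''$ be linear, with volume elements $v$ and $v''$. In an adapted basis one finds
$$\int_vu\cdot\partial^*\delta_{v''}=\begin{cases}\int_{v'}u|_{\ker\partial}&\text{if $\partial$ is onto and }v=\pm v'v'',\\0&\text{if $\partial$ is not onto.}\end{cases}\tag{3}$$

We use the Reidemeister torsion in the following standard form [T2]. Unit sections of $L$ over the cells of $X$ give a basis of the cochain complex. This defines a nonzero element
$$\tau(X)\in\bigotimes_q\big(\det H^q(X)\big)^{(-1)^q}$$
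up to sign. It is invariant under subdivisions and collapses, and it is multiplicative in based short exact sequences.

A 3-manifold $X$ is **regular** if $H^1(X)\to H^1(\partial X)$ is injective. By Poincaré-Lefschetz duality this is equivalent to the injectivity of $H^2(X)\to H^2(\partial X)$. In that case the image of $H^2(X)$ is the annihilator of $H^0(X)$.

For closed surfaces and regular 3-manifolds, the cohomology in degrees other than $1$ contains natural lattices:

- in $H^0$, the lattice spanned by unit sections;
- in the top cohomology of a closed manifold, the dual lattice;
- in $H^2(X)$ for regular $X$, the intersection with the lattice of $H^2(\partial X)$.

Let $e(X)$ be the alternating product of their volume elements. We define $v(X)\in\det H^1(X)$ by $\tau(X)=\pm e(X)/v(X)$. For a plain closed rational homology sphere, $v(X)=\pm|H_1(X;\mathbb Z)|$.

For a 3-manifold $X$ with boundary components $F_j$, define a form on $\bigotimes_j\mathcal O(H^1(F_j))$ by
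$$I_X\Big(\bigotimes_ju_j\Big)=\int_{v(X)}\prod_j\mathrm{res}_j^*\,u_j$$
if $X$ is regular, and by $I_X=0$ otherwise. The cylinder gives the perfect pairing $\int_{v(F)}uu'$. By (3), its copairing $\Delta_F$ is the pullback of $\delta_{v(F)}$ under the difference map $H^1(F)\oplus H^1(F)\to H^1(F)$.

Let a connected $X'$ be obtained from $X$ by gluing two copies of a connected surface $F$. Exactly one of the following holds:

(a) $F$ is twisted.

(b) $X$ has two components, and at least one of them is plain.

(c) $X$ is connected and plain, and $X'$ is twisted.

(d) $F$ is plain, and every component of $X$ is twisted.

(e) $X$ is connected, and $X'$ is plain.

**Lemma 5.1.** *The form $I_X(-\otimes\Delta_F)$ equals $I_{X'}$ in cases (a) and (b), and $16\,I_{X'}$ in case (c). In cases (d) and (e) one has $I_{X'}=0$.*

*Proof.* Consider the based exact sequence
$$0\to C^*(X')\to C^*(X)\to C^*(F)\to0,$$
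whose last map is the difference of the two restrictions. Write $\partial^q:H^q(X)\to H^q(F)$ for the induced maps.

1. In cases (d) and (e) the map $\partial^0$ is not onto. Its cokernel gives a nonzero class in $H^1(X')$ that vanishes on $X$, and hence on $\partial X'$. So $X'$ is not regular.

2. In the other cases $\partial^0$ is onto, so $H^1(X')=\ker\partial^1$. If $X$ is not regular, then neither is $X'$, and both forms vanish. If $\partial^1$ is not onto, then $I_X(-\otimes\Delta_F)=0$ by (3). The cokernel of $\partial^1$ then gives a nonzero class in $H^2(X')$ that vanishes on the boundary, so $I_{X'}=0$ as well.

3. Suppose that $X$ is regular and that $\partial^0,\partial^1$ are onto. We have exact sequences
$$0\to H^0(X')\to H^0(X)\to H^0(F)\to0,$$
$$0\to H^2(X')\to H^2(X)\to H^2(F)\to H^3(X')\to0.$$
If a class in $H^2(X')$ vanishes on $\partial X'$, then its restriction to $F$ annihilates the image of $\partial^0$. It therefore vanishes on all of $\partial X$ and is zero. Hence $X'$ is regular.

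   The lattice in $H^2(X)$ consists of tuples of integers indexed by the plain boundary components, with sum zero on each plain component of $X$. This description shows that in cases (a) and (b) both sequences are exact on lattices. Thus $e(X)=\pm e(X')e(F)$.

   In case (c) the gluing reverses the sign of $L$, so $\partial^0$ is multiplication by $2$. The lattice in $H^2(X)$ consists of the tuples $(c_+,c_-,c_1,\dots,c_k)$ with sum zero, and $\partial^2=c_+-c_-$. The map to $(c_+-c_-,c_1,\dots,c_k)$ embeds it with index $2$ in the lattice of $H^2(F)\oplus H^2(X')$. Thus $e(X)=\pm4e(X')e(F)$.

   Since $\tau(X)=\pm\tau(X')\tau(F)$, the elements $v$ satisfy the same relations as the elements $e$. The claim now follows from (3). ∎

### 5.2 Zero modes

**Proposition 5.2.** *Let $Z^R$ be a 3d defect TQFT over a local algebra $R$, and let $\varphi:R\to\mathbb C$ be linear. There is a defect TQFT $\mathcal Z$ with values in $\mathrm{Vect}_{\mathbb C}$ such that*
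$$\mathcal Z(X)=|H_1(X;\mathbb Z)|^2\,\varphi(Z^R_X)$$
*for every closed connected $X$ for which $Z^R_X$ lies in the maximal ideal.*

*Proof.* We may assume $\varphi\neq0$. Divide $R$ by the largest ideal contained in $\ker\varphi$, and put $\psi=2\varphi$. Then $(b,b')\mapsto\psi(bb')$ is a perfect pairing. Denote reduction modulo the maximal ideal by a bar. For dual bases $b_k,b^k$ of $R$ we have
$$\sum_k\psi(b_kb^kb)=\mathrm{tr}(b:R\to R)=\bar b\cdot\dim R.\tag{4}$$
Put $n=64\dim R$.

1\. *State spaces.* For a connected stratified surface with a line bundle define
$$y(F)=\begin{cases}\mathcal O(H^0(F))\otimes_{\mathbb C}Z^R(F)&\text{if $F$ is plain},\\ \mathbb C^n\otimes\overline{Z^R(F)}&\text{if $F$ is twisted.}\end{cases}$$
A unit section identifies $\mathcal O(H^0(F))$ with the exterior algebra on $\xi,\eta$. Reversing the section acts by the parity involution $\sigma$. Define a $\sigma$-invariant linear form by
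$$\epsilon(1)=\epsilon(\xi\eta)=1,\qquad\epsilon(\xi)=\epsilon(\eta)=0.$$

2\. *Forms.* Let $X$ be connected. Take inputs $a_j\otimes z_j$ on its plain boundary components and $w_j\otimes\bar z_j$ on its twisted ones.

If $X$ is plain, all spaces $H^0(F_j)$ are identified with $H^0(X)$, and we set
$$y_X=\epsilon\Big(\prod_ja_j\Big)\,\psi\Big(Z^R_X\big(\textstyle\bigotimes_jz_j\big)\Big).$$
If $X$ is twisted, we write $a(0)$ for the constant term of $a$ and set
$$y_X=\overline{Z^R_X}\big(\textstyle\bigotimes_j\bar z_j\big)\displaystyle\prod_{F_j\text{ plain}}a_j(0)\;\sum_{t=1}^n\;\prod_{F_j\text{ twisted}}w_j(t).$$

Cylinders give perfect pairings. For twisted $F$ the copairing is the product of the standard one on $\mathbb C^n$ and the reduced copairing of $Z^R$. For plain $F$, write $\sum z_\alpha\otimes z^\alpha$ for the copairing of $Z^R$. Then the copairing of $y$ is $Q\otimes\sum b_kz_\alpha\otimes b^kz^\alpha$, where
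$$Q=\xi\eta\otimes1+1\otimes\xi\eta+\eta\otimes\xi-\xi\otimes\eta-\xi\eta\otimes\xi\eta.$$
Multiplying the two tensor factors sends $Q$ to $0$ and $(1\otimes\sigma)Q$ to $4\xi\eta$.

3\. *Gluing.* Insert the copairing into $y_X$ and use (T2) for $Z^R$.

- In case (a) the result is $y_{X'}$, as the copairing on $\mathbb C^n$ identifies the indices $t$.
- In case (b) the result is $y_{X'}$, because $Q$ and $\sum b_k\otimes b^k$ are inverse to the pairings of $\epsilon$ and $\psi$.
- In case (c) the gluing applies $\sigma$ to one factor of $Q$. By (4), the result is $(4\dim R/n)\,y_{X'}=y_{X'}/16$.
- In case (d) the result is $0$, because each term of $Q$ has a factor without constant term.
- In case (e) the result is $0$, because $Q$ multiplies to zero.

Together with Lemma 5.1 this shows that
$$z(F,L)=\mathcal O(H^1(F))\otimes y(F),\qquad z_{X,L}=I_X\otimes y_X$$
satisfy (T2) in all five cases. They define a TQFT in super vector spaces on stratified manifolds with line bundles.

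4\. *Summation.* Let $\mathcal Z$ be obtained from $z$ by Lemma 2.2. The automorphism $-1$ of $L$ acts on $H^0(F)$ and $H^1(F)$ by $-1$, so it acts on $z(F,L)$ by the parity involution. All invariant vectors are therefore even, and $\mathcal Z$ takes values in $\mathrm{Vect}_{\mathbb C}$.

For $X$ as in the statement, the nontrivial line bundles contribute zero, since $\overline{Z^R_X}=0$. The trivial bundle has two automorphisms and contributes $\frac12|H_1(X;\mathbb Z)|^2\psi(Z^R_X)$. ∎

## 6 Construction of the defect TQFT

**Theorem 6.1.** *For every transitive label $D$, every $g\geq2$ and every function $f$ as in Theorem B, there is a defect TQFT $\mathcal Z:\mathrm{Cob}_3^{\mathrm{def}}\to\mathrm{Vect}_{\mathbb C}$ that satisfies (1).*

*Proof.* Take $R$, $\varphi$ and $\mathcal T$ from Proposition 4.2. To a stratified surface with a gauge configuration $A$, assign the tensor product over $R$ of the modules $\mathcal T(c,A|_c)$ for all circles $c$ labelled $D$. To a stratified 3-manifold with a gauge configuration, assign the product of the forms $\mathcal T_{S,A|_S}$ for all planes $S$ labelled $D$.

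Gluing 3-manifolds glues their planes along circles, so this is a TQFT over $R$. Summing over gauge configurations by Lemma 2.2 gives a defect TQFT $Z^R$. For $X$ as in Theorem B it satisfies
$$Z^R_X=\sum_{[A]}\frac{\mathcal T_{\Sigma,A|_\Sigma}}{|\mathrm{Aut}(A)|}.$$
This element lies in the maximal ideal, and $\varphi$ sends it to the sum in (1). Proposition 5.2 completes the proof. ∎

**Remark 6.2.** On cobordisms without planes, $Z^R$ is untwisted Dijkgraaf-Witten theory with scalars extended to $R$. Conversely, take any defect TQFT over $R$ with this property, and let $X$ consist of two regions separated by a connected plane $\Sigma$.

Cut $X$ along two parallel copies of $\Sigma$. The outer pieces give weighted sums of bundles on $\Sigma$. The middle piece gives a homeomorphism invariant $R$-valued function of pairs of bundles. So every linear form on $R$ sends the value of $X$ to a sum as in (1), with $N$ a point. For $g\geq2$ these sums are thus exactly the invariants of separating surfaces that defects between Dijkgraaf-Witten theories can produce over local algebras.

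## 7 Examples

### 7.1 An integral homology sphere

**Example 7.1.**

**Stratification:** The Brieskorn sphere $M=\Sigma(2,3,7)$ is the double branched cover of the $(3,7)$ torus knot and of the $(-2,3,7)$ pretzel knot. Their 3-bridge spheres lift to genus two Heegaard surfaces $\Sigma,\Sigma'$, as in Birman, González-Acuña and Montesinos [BGM]. The covering involutions $\iota,\iota'$ restrict to the hyperelliptic involutions of these surfaces.

The involution $\iota$ belongs to the circle action on $M$ and is isotopic to the identity. The involution $\iota'$ reverses the Seifert fibres, so it inverts the central element $h\in\pi_1(M)$ given by a regular fibre. This element has infinite order. By residual finiteness there is an epimorphism $\rho_0$ onto a finite group $G$ with $\rho_0(h)^2\neq1$.

**Defect data:** Take the transparent label $D=(G,G,G)$. Then $K\cong G$, and gauge configurations are $G$-bundles on $M$. Let $f$ be $1$ on bundles that are isomorphic to their pullback by the hyperelliptic involution, and $0$ otherwise. This is a homeomorphism invariant, as that involution is central in the genus two mapping class group.

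**Values:** The groups $\pi_1(\Sigma)$ and $\pi_1(\Sigma')$ surject onto $\pi_1(M)$. So (1) counts, with weight $1/|G|$, the homomorphisms $\rho:\pi_1(M)\to G$ that are conjugate to $\rho\iota_*$ and to $\rho\iota'_*$, respectively. Every $\rho$ is counted for $\Sigma$, but $\rho_0$ is not counted for $\Sigma'$. Hence $\mathcal Z(M,\Sigma)>\mathcal Z(M,\Sigma')$.

### 7.2 A determinant for Heegaard splittings

In higher genus we use twisted homology. Let $\Lambda=\mathbb Z[i,\frac12]$ and $\mu_4=\{\pm1,\pm i\}$. For a space $X$ with a character $\omega:\pi_1(X)\to\mu_4$, write $H(X)=H_1(X;\Lambda_\omega)$. Circles, annuli, tori and solid tori with nontrivial $\omega$ are acyclic over $\Lambda$, because $1-\zeta$ is a unit for every $\zeta\neq1$ in $\mu_4$.

Let $V$ be a genus $g$ handlebody with surjective $\omega$. Then $H(\partial V)$ is free of rank $2g-2$ and has a unimodular skew-hermitian intersection form. It surjects onto $H(V)$, with kernel a Lagrangian summand $L_V$.

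The module $H_1(V;\mathbb Z[i]_\omega)$ is free of rank $g-1$. We call its bases **preferred bases** of $H(V)$. Any two differ by a matrix with determinant in $\mu_4$.

**Lemma 7.2.** *Let $V,V'$ be handlebodies of genus $g\geq2$ with surjective characters. Let $\phi:\partial V\to\partial V'$ be a homeomorphism that matches the characters and maps $L_V$ to $L_{V'}$ modulo $5$. Then the determinant $\alpha$ of the induced map $H(V)/5\to H(V')/5$ in preferred bases satisfies $\alpha\bar\alpha=\pm1$.*

*Proof.* Automorphisms of a free group of rank $g\geq2$ act transitively on its epimorphisms onto $\mu_4$. Each automorphism is realised by handlebody homeomorphisms of either orientation type. We may therefore compose $\phi$ with a homeomorphism $V'\to V$ and assume that $V'=V$ and that $\phi$ preserves orientation. This does not change $\alpha\bar\alpha$.

Modulo $5$, the map $\phi_*$ is an isometry that preserves $L_V$. Its determinant is therefore $\alpha/\bar\alpha$, which equals $\pm1$ by Lemma A.1.

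We have $\Lambda/5=\mathbb F_5\times\mathbb F_5$, with conjugation exchanging the factors. So $\alpha=(t,\pm t)$ for some $t\in\mathbb F_5^\times$, and $\alpha\bar\alpha=\pm t^2=\pm1$. ∎

Now let $M$ be a closed oriented 3-manifold with
$$H_1(M;\mathbb Z)\cong\mathbb Z/4,\qquad H(M)\cong(\Lambda/5)^{g-1},\tag{5}$$
where $\omega$ is one of its two conjugate surjective characters. Let $M=V\cup_\Sigma W$ be a Heegaard splitting of genus $g$. Then $H(M)=H(\Sigma)/(L_V+L_W)$, and counting elements gives
$$H(V)/5\cong H(M)\cong H(W)/5.$$
In particular, $L_V$ and $L_W$ agree modulo $5$.

The twisted linking form of $M$ is a nondegenerate hermitian form $\ell$ on $H(M)$ with values in $\Lambda/5$. Up to an overall sign it is given by
$$\ell([x],[y])=\langle l,y\rangle\bmod5,\qquad\text{where }5x=l+l',\quad l\in L_V,\ l'\in L_W.\tag{6}$$
Indeed, $l$ and $l'$ bound chains in $V$ and $W$. Their sum has boundary $5x$, and one intersects it with a copy of $y$ pushed into $V$.

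Formula (6) depends only on $L_V$ and $L_W$ modulo $25$. This holds because $25H(\Sigma)\subset5L_V+5L_W$, so an error in $25H(\Sigma)$ changes $l$ only by a multiple of $5$.

Define $\delta(V)\in\mathbb F_5^\times/\{\pm1\}$ as the determinant of $\ell$ in a preferred basis of $H(V)$. It is unchanged if $\omega$ is replaced by $\bar\omega$. Lemma 7.2, applied to the identity of $\Sigma$, gives $\delta(V)=\delta(W)$. We write $\delta(\Sigma)$ for this common value.

**Proposition 7.3.** *Let $M$ satisfy (5), and let $\Sigma,\Sigma'$ be Heegaard surfaces of genus $g$ with $\delta(\Sigma)\neq\delta(\Sigma')$. There are a label and a defect TQFT with $\mathcal Z(M,\Sigma)\neq0$ and with $\mathcal Z(M,\Sigma')=0$ for both choices of normal.*

*Proof.* Let $G=(\Lambda/25)^{g-1}\rtimes\mu_4$, and take the impermeable label $D=(G,G,\{\bullet\})$. Then $K=G\times G$, and a gauge configuration is a pair of $G$-bundles, one on each handlebody.

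A homomorphism to $G$ that lifts a surjective character $\omega$ is a twisted 1-cocycle. Its class is a $\Lambda$-linear map from twisted first homology to $(\Lambda/25)^{g-1}$.

Choose isomorphisms of $H(V)/25$ and of $H(W)/25$ with $(\Lambda/25)^{g-1}$. They define a gauge configuration $A$ on $(M,\Sigma)$. Let $f$ be the indicator function of the homeomorphism class of $(\Sigma,A|_\Sigma)$, and take $\mathcal Z$ from Theorem 6.1. Then $\mathcal Z(M,\Sigma)>0$.

Suppose that $\mathcal Z(M,\Sigma')\neq0$, where $M=V'\cup_{\Sigma'}W'$. Then some homeomorphism $\phi:\Sigma\to\Sigma'$ carries the two $G$-bundles of $A|_\Sigma$ to bundles that extend over $V'$ and $W'$, respectively. Their characters agree on $\Sigma'$. They therefore define a surjective character of $M$, which is $\omega$ or $\bar\omega$.

The first bundle gives a surjection $H(\Sigma')\to(\Lambda/25)^{g-1}$ that factors through $H(V')/25$. By counting, its kernel is $L_{V'}+25H(\Sigma')$. Thus $\phi_*$ maps $L_V$ to $L_{V'}$ modulo $25$. In the same way it maps $L_W$ to $L_{W'}$ modulo $25$.

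By (6), the induced map $H(V)/5\to H(V')/5$ preserves the linking forms up to sign. If $\alpha$ is its determinant, then $\delta(V)=\alpha\bar\alpha\,\delta(V')$. Lemma 7.2 gives $\delta(\Sigma)=\delta(\Sigma')$, a contradiction. ∎

### 7.3 Heegaard splittings of every genus and surfaces in $S^3$

**Theorem 7.4.** *For every $g\geq2$ there are a knot $J_g\subset S^3$ with exterior $E_g$, two genus $g$ Heegaard surfaces $\Sigma,\Sigma'$ of $E_g$, and a defect TQFT $\mathcal Z$ such that, for suitable labels:*

1. *in the manifold $M_g$ obtained by $4$-surgery on $J_g$, one has $\mathcal Z(M_g,\Sigma)\neq0=\mathcal Z(M_g,\Sigma')$;*
2. *$\mathcal Z(S^3,\partial E_g\sqcup\Sigma)\neq0=\mathcal Z(S^3,\partial E_g\sqcup\Sigma')$.*

*Proof.* 1. *A link.* Let $k_1\cup k_2$ be the two-bridge link $\mathfrak b(18,5)$. Its group has the standard presentation [BZ, Chapter 12]
$$\langle a,b\mid aw=wa\rangle,\qquad w=b^{\varepsilon_1}a^{\varepsilon_2}\cdots b^{\varepsilon_{17}},\qquad\varepsilon_j=(-1)^{\lfloor5j/18\rfloor},$$
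where $a,b$ are meridians of $k_1,k_2$. Explicitly,
$$w=bab\,a^{-1}b^{-1}a^{-1}b^{-1}\,aba\,b^{-1}a^{-1}b^{-1}a^{-1}\,bab.$$
The exponent sum of $b$ is $1$, so a suitably oriented longitude $\lambda$ of $k_1$ is homologous to $b$. Under $a\mapsto s$, $b\mapsto t$, the Fox derivative becomes
$$\partial w/\partial b=3+st+s^{-1}t^{-1}-s-s^{-1}-t-t^{-1}.$$
Let $\omega(a)=-1$ and $\omega(b)=i$. Then this expression equals $5$, and the $b$-derivative of the relator is $-10$. Since $\omega(a)-1$ is a unit, the twisted first homology of the link exterior is $\Lambda/5$.

Now form the connected sum of $k_2$ with $g-2$ copies of the two-bridge knot $6_1$. Its Alexander polynomial $2t^2-5t+2$ has the value $-5i$ at $t=i$, so its exterior also has twisted first homology $\Lambda/5$. The exteriors are glued along acyclic annuli. The new link exterior therefore has twisted first homology $(\Lambda/5)^{g-1}$.

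2\. *The manifolds.* Fill the boundary torus at $k_1$ with a solid torus $P$ whose meridian is $a\lambda^{-2}$. As $k_1$ is unknotted, this surgery gives $S^3$. Let $J_g$ be the image of the other component.

The core $z$ of $P$ is homotopic to $\lambda$, so $a=z^2$. The character extends with $\omega(z)=i$, and it extends further over $M_g$. Both filling solid tori and their boundaries are acyclic. Hence $M_g$ satisfies (5).

3\. *The splittings.* The link has a $g$-bridge position with one bridge on $k_1$ and $g-1$ bridges on the other component. The exteriors $V_+,V_-$ of its two trivial tangles are boundary connected sums of $g$ solid tori, one for each arc. The annulus around each arc is longitudinal in its solid torus.

Attach a collar of $\partial E_g$ to $V_-$. It absorbs $g-1$ of these solid tori, and the result is a compression body $C$ of genus $g$.

The solid torus $P$ meets each of $V_+$ and $C$ in the annulus around an arc of $k_1$. Gluing a solid torus to $P$ along one of its longitudinal annuli gives a solid torus. So $V_+\cup P$ is a handlebody and $C\cup P$ is a compression body. We obtain two Heegaard splittings
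$$E_g=V_+\cup_\Sigma(P\cup C)=(V_+\cup P)\cup_{\Sigma'}C.$$
They are also Heegaard splittings of $M_g$.

4\. *The determinants.* The group $\pi_1(V_+)$ is free on meridians $a,b_2,\dots,b_g$ with $\omega(b_j)=i$. The group $\pi_1(V_+\cup P)$ is free on $z,b_2,\dots,b_g$. Write $[x]$ for the twisted 1-chain of a generator $x$, whose boundary is $\omega(x)-1$.

Preferred bases for the two handlebodies consist of the cycles $[b_j]-[b_2]$ for $j\geq3$, together with
$$[a]-(1+i)[b_2]\quad\text{and}\quad[z]-[b_2],$$
respectively. Since $a=z^2$, we have $[a]=(1+i)[z]$. The inclusion $V_+\subset V_+\cup P$ thus has determinant $1+i$, and
$$\delta(\Sigma)=(1+i)(1-i)\,\delta(\Sigma')=2\,\delta(\Sigma')\neq\delta(\Sigma').$$
Proposition 7.3 gives claim 1.

5\. *Surfaces in $S^3$.* Use the same TQFT. Label the solid torus $S^3\setminus E_g$ by the trivial group and the plane $\partial E_g$ by a one-point set. This label differs from $D$, so (1) applies. The gauge configuration from Proposition 7.3 restricts to $E_g$, and hence the first value is positive.

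The argument for the vanishing of the second value is unchanged. The only surjective characters of $E_g$ are $\omega$ and $\bar\omega$. Moreover, the compression body has the same twisted homology as the handlebody obtained from it in $M_g$, because the filling torus and its boundary are acyclic. ∎

By the Reidemeister-Singer theorem for $E_g$, the surfaces $\Sigma$ and $\Sigma'$ become isotopic in $E_g$ after equally many stabilisations. Theorem 3.2 therefore applies to both pairs. This completes the proof of Theorem A.

## A Appendix

The following statement is contained in Looijenga's description of Prym representations [Lo, Theorem 2.4]. We include a proof for all $g\geq2$.

**Lemma A.1.** *Let $\Sigma$ be a closed surface of genus $g\geq2$ with a surjective character $\omega:\pi_1(\Sigma)\to\mu_4$. An orientation preserving homeomorphism $\phi$ that fixes $\omega$ acts on $H(\Sigma)$ with determinant $\pm1$.*

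*Proof.* The action is defined up to a scalar in $\mu_4$, which changes the determinant only by a sign. We may assume that $\phi$ lies in the mapping class group $\Gamma$ of the complement $\Sigma_0$ of a disc.

The Fox Jacobian of $\gamma\in\Gamma$ over $\mathbb Z[H_1(\Sigma;\mathbb Z)]$ is invertible. Its determinant is therefore $\pm k(\gamma)$ for some $k(\gamma)\in H_1(\Sigma;\mathbb Z)$. By the chain rule, $k$ is a crossed homomorphism. It vanishes on the Dehn twist about a standard generator. By conjugation, $k(T_c)$ is a multiple of $c$ for every non-separating curve $c$.

Evaluated at $\omega$, the Jacobian of $\phi$ gives its action on $H_1(\Sigma_0,*;\Lambda_\omega)$. This module has an invariant filtration with quotients $\Lambda$, $H(\Sigma)$, $\Lambda$, and $\phi$ acts trivially on the outer two. So the determinant in question is $\pm\omega(k(\phi))$.

Let $u\in H_1(\Sigma;\mathbb F_2)$ be Poincaré dual to $\omega^2$. It is fixed by $\phi$, and it remains to show that $u\cdot k(\phi)=0$.

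The group $\Gamma$ is generated by the $2g+1$ Humphries twists [FaM, Section 4.4]. Consider the crossed homomorphisms $\Gamma\to H_1(\Sigma;\mathbb F_2)$ that send each of these twists $T_c$ into $\{0,c\}$. They form a space of dimension at most $2g+1$. This space contains $k\bmod2$ and the $2g$-dimensional space of coboundaries.

For a quadratic refinement $q$ of the intersection form, the space also contains the crossed homomorphism $k_0$ defined by
$$x\cdot k_0(\gamma)=q(\gamma^{-1}x)-q(x).$$
This is not a coboundary, because for $g\geq2$ no quadratic refinement is $\Gamma$-invariant. Hence $k\bmod2$ is a coboundary plus a multiple of $k_0$.

Since $\phi u=u$, we have $u\cdot(\phi x-x)=0$ for all $x$, and $u\cdot k_0(\phi)=0$. Therefore $u\cdot k(\phi)=0$. ∎
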